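\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Entire solutions of elliptic Hamilton-Jacobi systems\\ with unequal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidaut-V\'eron and Garc\'ia-Huidobro conjectured that for $pq>1$ the system
\[
-\Delta u_1=|\nabla u_2|^p,\qquad -\Delta u_2=|\nabla u_1|^q
\]
has only constant solutions in $\R^N$. We disprove this for almost every pair $p>q>1$: outside a closed set of exponents of measure zero, nonconstant solutions exist in all large dimensions. There is no exceptional pair when $2pq\le p+q+4$. This covers the range $1<q<p\le2$, where our solutions are positive and tend to $0$ at infinity. They are built from self-similar blow-up solutions of the parabolic system.
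\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the classical solutions of
\begin{equation}\label{one}
\left\{\begin{array}{l}-\Delta u_1=|\nabla u_2|^p,\\ -\Delta u_2=|\nabla u_1|^q,\end{array}\right.\qquad\text{in }\R^N,
\end{equation}
where $pq>1$ and $p\ge q$. The scaling exponents of the gradients and of the functions are
\[
a=\frac{p+1}{pq-1},\qquad b=\frac{q+1}{pq-1},\qquad \alpha=a-1,\qquad\beta=b-1 .
\]

For the equation $-\Delta u=|\nabla u|^q$, $q>1$, Lions \cite{Li} proved a universal gradient estimate, which implies that entire solutions are constant in every dimension; see \cite{BGV} for the quasilinear case. The Liouville problem for \eqref{one} was raised by Bidaut-V\'eron and Garc\'ia-Huidobro \cite{BG}. They showed that radial entire solutions are constant. Without symmetry, they obtained the same conclusion, even for supersolutions, when $q\ge1$ and $(N-1)pq<N+p$, that is $N<a+1$ \cite[Theorem 1.2(i)]{BG}. They conjectured that for solutions it holds whenever $pq>1$. A Liouville theorem for bounded solutions of systems is given in \cite[Theorem 1.2]{FPS}, but it needs each right-hand side to be controlled by the gradient of its own unknown. We know of no further result on the conjecture for $p\ne q$.

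We prove that it fails for almost all $p>q>1$.

\begin{theorem}\label{main}
There is a relatively closed subset $\cZ$ of $\{(p,q):p>q>1\}$, of Lebesgue measure zero and contained in $\{2pq>p+q+4\}$, with the following property. If $p>q>1$ and $(p,q)\notin\cZ$, there is $N_0(p,q)$ such that for every $N\ge N_0$ system \eqref{one} has a solution $u_1,u_2\in C^2(\R^N)$ with both components nonconstant, and
\begin{equation}\label{decay}
|\nabla u_1(x)|\le C(1+|x|)^{-a},\qquad |\nabla u_2(x)|\le C(1+|x|)^{-b}.
\end{equation}
If $q(p-1)<2$, both components can be taken positive and tending to $0$ at infinity. In particular such positive solutions exist for all $1<q<p\le2$.
\end{theorem}

Thus some restriction on the dimension in \cite[Theorem 1.2(i)]{BG} is necessary also for solutions, even bounded ones, and even for exponents arbitrarily close to each other and to $1$. We do not decide the cases $(p,q)\in\cZ$ and $q\le 1$, and $N_0$ is not explicit. The construction relies on the strict inequality $p>q$.\medskip

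In \textbf{Section \ref{prof}} we write the equations for the radial self-similar solutions of the parabolic system in $\R^k$. For large $k$ they form a slow-fast system, as does the Dafermos regularization of conservation laws \cite{Da,Sc,SS}.\medskip

\textbf{Section \ref{fast}} deals with the fast system and its saddle-to-saddle connections. These are undercompressive shock profiles \cite{IMP} which cross an elliptic region. Their convexity gives two inequalities on the end states, on which the rest depends.\medskip

\textbf{Section \ref{slow}} deals with the slow system, whose relevant orbits pass through a sonic point (canards, in the language of \cite{SW}). The set $\cZ$ is defined there.\medskip

In \textbf{Section \ref{degree}} we obtain self-similar solutions from a Wa\.zewski exit map and the Brouwer degree.\medskip

In \textbf{Section \ref{entire}} we prove Theorem \ref{main}. Time is replaced by $|x'|^2/2d$, with $x'\in\R^d$ and $d$ large. The idea of viewing a parabolic equation as a limit of elliptic ones in this way comes from Perelman \cite[Section 6]{Pe} and Davey \cite{Dv}; here it is used to construct exact solutions.\medskip

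\textbf{Section \ref{ext}} gives two consequences and the open cases. Three technical lemmas are proved in the Appendix.

\section{Self-similar profiles}\label{prof}

From now on $p>q>1$. With $r_*=b/a=(q+1)/(p+1)$ we have
\[
pb=a+1,\qquad qa=b+1,\qquad 0<a-b<1,\qquad r_*^2<q/p<r_* .
\]
Consider, with time reversed, the system
\begin{equation}\label{para}
\partial_tu_1+\Delta u_1+|\nabla u_2|^p=0,\qquad \partial_tu_2+\Delta u_2+|\nabla u_1|^q=0,\qquad z\in\R^k,\ t>0 .
\end{equation}
Its radial solutions with radial derivatives $(2t)^{-a/2}P(y)$, $(2t)^{-b/2}Q(y)$, where $y=|z|/\sqrt{2t}$, are given by
\begin{equation}\label{ode}
\begin{aligned}
P'&=\Big(y-\frac{k-1}y\Big)P+A-|Q|^p,&\qquad A'&=\alpha P,\\
Q'&=\Big(y-\frac{k-1}y\Big)Q+B-|P|^q,& B'&=\beta Q .
\end{aligned}
\end{equation}
A \emph{profile} is a nontrivial solution on $(0,\infty)$ with $P,Q=O(y)$ at $0$, and $P=O(y^{-a})$, $Q=O(y^{-b})$ at infinity.

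\subsection{Reduction to a slow-fast system}

For $\nu\ne0$ set $\lambda=\nu\sqrt{k-1}$, $\eps=\lambda^{-2}$ and $y=\sqrt{k-1}\,(1+\nu x)$. Replacing $(P,Q,A,B)$ by $(\lambda|\lambda|^\alpha P,\lambda|\lambda|^\beta Q,|\lambda|^{a+1}A,|\lambda|^{b+1}B)$ turns \eqref{ode} into
\begin{equation}\label{sf}
\eps P_x=mP+A-|Q|^p,\quad \eps Q_x=mQ+B-|P|^q,\quad A_x=\alpha P,\quad B_x=\beta Q,
\end{equation}
where $m=x+x/(1+\nu x)$. This system makes sense for all $\eps>0$ and $\nu\in\R$. The function $m$ maps $\{1+\nu x>0\}$ onto $\R$, and
\[
\frac{dx}{dm}=h_\nu(m):=\frac12\Big(1+\frac{\nu m}{\sqrt{4+\nu^2m^2}}\Big)\in(0,1).
\]

\subsection{The outward form}

To follow a solution to the right of a point $x_0$, we change $(P,Q)$ into $(-P,-Q)$ and put $n=m$, $s=(x-x_0)/\eps$, $h=h_\nu$. To follow it to the left, we keep $(P,Q)$ and put $n=-m$, $s=(x_0-x)/\eps$, $h=h_{-\nu}$. In both cases, with a dot for $d/ds$,
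\begin{equation}\label{out}
\begin{gathered}
\dot P=\phi:=|Q|^p+nP-A,\qquad \dot Q=\psi:=|P|^q+nQ-B,\\
\dot A=-\eps\alpha P,\qquad \dot B=-\eps\beta Q,\qquad \dot n=\mu:=\eps/h(n).
\end{gathered}
\end{equation}
The positive functions $a_1=1+\alpha h$ and $a_2=1+\beta h$ satisfy
\[
0\le a_1-a_2<1,\qquad (p+1)a_2-(q+1)a_1=(p-q)(1-h).
\]
Moreover $nh'=2h(1-h)(2h-1)$ and $a_1a_2\ge ah(1-h)$, so $|n(\ln(a_1/a_2))'|\le2$. Since $pa_2>1$ and $qa_1>1$, it follows that
\begin{equation}\label{trans}
(na_1/a_2)'>-pa_1,\qquad (na_2/a_1)'>-qa_2 .
\end{equation}

\section{The fast system}\label{fast}

\subsection{States and layers}

To a triple $(n,P,Q)$ with $P,Q>0$ we associate
\begin{equation}\label{AB}
A=Q^p+nP,\qquad B=P^q+nQ,
\end{equation}
\[
\kappa_1=\frac{pQ^p}P,\quad \kappa_2=\frac{qP^q}Q,\quad c=\sqrt{\kappa_1\kappa_2},\quad r=\frac{\kappa_2}{\kappa_1},\quad E=\frac{\kappa_2}{q+1}-\frac{\kappa_1}{p+1}.
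\]
We call it a \emph{state} if $A,B>0$ and $c>|n|$. It is then a saddle of \eqref{out} with $\eps=0$, with eigenvalues $n\pm c$. One has $\phi\psi<0$ on its local stable manifold and $\phi\psi>0$ on its local unstable manifold.

Let $A,B>0$ be given. If $n\le0$, \eqref{AB} has exactly one solution with $P,Q\ge0$, because $Q\mapsto(A+|n|(B+|n|Q)^{1/q})^{1/p}$ is positive, concave and sublinear. It is a state, as $\kappa_1>p|n|$ and $\kappa_2>q|n|$. If $n>0$, at most one solution has $c\ge n$. Indeed, along the curve $Q^p+nP=A$ the function $\ln c$ is strictly concave in $Q$, and $P^q+nQ$ has derivative $(n^2-c^2)/n$.

For $m\in(-1,1)$ and $r>0$, the \emph{near state} $(|m|,P_0,Q_0)$ is the one with $c=1$ and ratio $r$. It determines $A,B$. The \emph{far state} $(-|m|,P_1,Q_1)$ is the one with the same $A,B$; thus $P_1\ge P_0$ and $Q_1\ge Q_0$. The fast limit of \eqref{sf} is
\begin{equation}\label{frozen}
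\dot P=mP+A-|Q|^p,\qquad \dot Q=mQ+B-|P|^q .
\end{equation}
It has two saddles: $S_-=(P,Q)$ given by the state with $n=-m$, and $S_+=-(P,Q)$ given by the state with $n=m$. By the above, any other equilibrium is a hyperbolic sink or source if $m\neq0$, and a center if $m=0$.

\begin{definition}
A \emph{layer} is an orbit of \eqref{frozen} from $S_-$ to $S_+$ for which there are $s_1\le s_2$ such that $(s_1-s)\dot P\ge0$ and $(s-s_2)\dot Q\ge0$ on $\R$. We denote by $\cS$ the set of $(m,r)\in(-1,1)\times[r_*^2,1]$ for which a layer exists.
\end{definition}

The change
\begin{equation}\label{sym}
(P,Q)(s)\mapsto(-Q,-P)(-s),\qquad (m,A,B,p,q)\mapsto(-m,B,A,q,p)
\end{equation}
preserves layers, near and far states, and $E/m$. We also use the function
\begin{equation}\label{H}
H=\Big(BP-\frac{|P|^qP}{q+1}\Big)-\Big(AQ-\frac{|Q|^pQ}{p+1}\Big),\qquad \dot H=-m(Q\dot P-P\dot Q).
\end{equation}
At $S_\mp$ it equals $\pm PQE$, computed at the corresponding state. So for $m=0$ a layer requires $r=r_*$. Conversely, if $(m,r)=(0,r_*)$, the two odd functions in brackets have the same local maximum value. The set $\{H=0\}$ then contains an arc from $S_-$ to $S_+$ along which their common value decreases, increases and decreases again, and this arc is a layer.

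\begin{lemma}\label{convex}
Along a layer the velocity turns strictly clockwise. The points $s_1<s_2$ are the only zeros of $\dot P$ and $\dot Q$ respectively, they are simple, and $Q(s_1)<0<P(s_2)$. For every $(P_*,Q_*)$ in the open rectangle with opposite corners $S_\pm$,
\begin{equation}\label{star}
\dot P(Q-Q_*)-\dot Q(P-P_*)>0\qquad\text{on }\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C=\dot Q\ddot P-\dot P\ddot Q=q|P|^{q-2}P\dot P^2-p|Q|^{p-2}Q\dot Q^2$. Where $\dot P\dot Q\ne0$ it is locally absolutely continuous, and
\[
\dot{\mathcal C}=2m\mathcal C+q(q-1)|P|^{q-2}\dot P^3-p(p-1)|Q|^{p-2}\dot Q^3 .
\]
At $-\infty$ the velocity is $O(e^{(m+c)s})$. Hence $e^{-2ms}\mathcal C$ increases from $0$ on the maximal initial interval where $\dot P>0>\dot Q$. At the end of this interval $\mathcal C>0$, which forces $\dot P=0$, $\ddot P<0$ and $Q<0$; so this end is $s_1$. The last arc is treated by \eqref{sym}. On $[s_1,s_2]$ we get $P>0>Q$ by monotonicity, so again $\mathcal C>0$.

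To prove \eqref{star} we may assume $m\ge0$. Then $P(s_1)>P_1$ and $|Q(s_1)|^p=A+mP(s_1)\ge Q_1^p$. Fix $s$ and consider the linear form with coefficients $(-\dot Q(s),\dot P(s))$. On each of the three arcs the velocity stays in one quadrant. By convexity, the form is maximal over the arc containing $(P,Q)(s)$ at that point. On the open rectangle the form is smaller than its value at $S_-$, at $(P,Q)(s_1)$, or at $S_+$, according as $s$ belongs to the first, second or third arc.
\end{proof}

In particular, a connection from $S_-$ to $S_+$ which is uniformly close to a layer, for nearby parameters, is a layer.

\subsection{Estimates of the end states}

\begin{proposition}\label{ends}
For a layer with $m\ne0$, let $E_0,E_1$ be the values of $E$ at the near and far states. Then $E_0/m>1$. If $m<0$, also $E_1/m>1$. If $m>0$, then $P_1<2P_0$.
\end{proposition}

\begin{proof}
By \eqref{sym} we can assume $m>0$, if we allow any $p,q>1$ and prove the bound on $E_1$ for $q\ge p$. From \eqref{H},
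\[
P_0Q_0E_0+P_1Q_1E_1=m\int(Q\,dP-P\,dQ).
\]
Since $P(s_2)^q<B<P_1^q$, the second arc contains a point $(P_1,-W)$, and $W\ge Q_1$. Before this point $P\ge P_1$ and $Q$ decreases, so the integral over that part is at least $P_1(Q_1+W)$. After it, $Q$ is a convex function of $P$, and comparison with the chord gives at least $WP_0+P_1Q_0$. With $X=P_1/P_0>1$, $Y=Q_1/Q_0>1$ and $e_i=E_i/m$, we obtain
\begin{equation}\label{area}
e_0+XYe_1\ge X(Y+1)+Y(X+1).
\end{equation}
Put $\bar q=\frac q{q+1}$, $\bar p=\frac p{p+1}$, $\omega_1=\frac{\bar q}{X^q-1}$, $\omega_2=\frac{\bar p}{Y^p-1}$. Then $(X-1)\omega_1\le1-\bar q$ and $(Y-1)\omega_2\le1-\bar p$. As the two states have the same $A,B$,
\[
e_0=(Y+1)\omega_1-(X+1)\omega_2,\qquad XYe_1=X(Y+1)(\omega_1+\bar q)-Y(X+1)(\omega_2+\bar p).
\]
So \eqref{area} gives
\[
\omega:=\omega_1-\omega_2\ge\frac{1-\bar q}2+(1+\bar p)\frac Y{Y+1}.
\]
Therefore $e_0=(Y+1)\omega-(X-Y)\omega_2\ge(Y+1)\omega-(1-\bar q)>Y$. This implies $\omega_1>1/2$, hence $X<2$. Finally, if $q\ge p$,
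\begin{align*}
XYe_1&=X(Y+1)(\omega+\bar q)+(X-Y)\omega_2-\bar pY(X+1)\\
&\ge XY+\tfrac{1+\bar q}2X(Y+1)-\bar pY-(1-\bar p)>XY.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{compact}
On $\cS$, $m$ has the sign of $r-r_*$ and $|m|<1/2$. The set $\cS$ is compact and the layers depend continuously on its points. The same holds when $(p,q)$ also varies in a compact subset of $\{p>q>1\}$.
\end{proposition}

\begin{proof}
For $r\in[r_*^2,1]$ we have $|E_0|\le\frac1{q+1}-\frac1{p+1}$, and the first assertion follows from Proposition \ref{ends}. On the first arc $|Q|^p<A+P$, so $\dot P\le-\dot Q$ as soon as $P\ge C$. Thus $P(s_1)\le C+2(A+P(s_1))^{1/p}$. Together with \eqref{sym}, this bounds the layers uniformly.

When the parameters converge, the layers converge locally uniformly, after translation, to an unstable branch of $S_-$. This branch is bounded and eventually monotone, so it tends to an equilibrium. The limit is not a source or a center, and it is not a sink, which would trap the layers. It is not $S_-$, because layers satisfy $Q(s)\le\max(Q(s'),Q(S_+))$ for $s\ge s'$. So it is $S_+$, approached with $P\ge P(S_+)$, and the branch is a layer. The monotonicity of the tails makes the convergence uniform.
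\end{proof}

\section{The slow system}\label{slow}

\subsection{First properties}

Let $h:\R\to[0,1]$ be piecewise smooth. A \emph{slow solution} is a curve of states, parametrized by increasing $n$, with $A'=-\alpha hP$ and $B'=-\beta hQ$. For $\xi=P'/P$ and $\eta=Q'/Q$ this means $\kappa_1\eta+n\xi=-a_1$ and $\kappa_2\xi+n\eta=-a_2$, that is
\[
\xi=\frac{-D_1}{c^2-n^2},\quad \eta=\frac{-D_2}{c^2-n^2},\qquad D_1=a_2\kappa_1-na_1,\quad D_2=a_1\kappa_2-na_2 .
\]
We introduce
\begin{equation}\label{theta}
\rho=\frac{\kappa_2+qn}{\kappa_1+pn},\qquad \theta=\frac{qB^{1+1/q}}{pA^{1+1/p}}=\rho\,\frac{(1+qn/\kappa_2)^{1/q}}{(1+pn/\kappa_1)^{1/p}} .
\end{equation}
The two states of a layer have the same $\theta$, and $\theta=r$ when $n=0$. By differentiation, for any constant $\gamma$,
\begin{align}
(c^2-n^2)(\ln r)'&=(p+1)D_2-(q+1)D_1\notag\\
&=(p+1)a_1\kappa_2-(q+1)a_2\kappa_1-n(p-q)(1-h),\label{dr}\\
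\frac{(PQ(E-\gamma n))'}{PQ}&=a_1-a_2-\gamma+n\big((1-\gamma)\xi-(1+\gamma)\eta\big),\label{dE}\\
(\ln\theta)'&=h\Big[\frac{(p+1)\alpha}{\kappa_1+pn}-\frac{(q+1)\beta}{\kappa_2+qn}\Big].\label{dth}
\end{align}

\begin{lemma}\label{mono}
(i) If $n\ge0$ and $r\le1$, then $\theta\ge\min(r,q/p)$.

(ii) If $\alpha>0$, the bracket in \eqref{dth} is positive when $n\ge0$ and $r\ge r_*^2$, and when $n\le0$ and $\theta\ge r_*^2$.

(iii) If $(m,r)\in\cS$ and $m\le0$, the slow solution issued from the far state reaches $n=0$, with a ratio at most $r_*$.
\end{lemma}

\begin{proof}
For $n\ge0$ we have $\rho\ge\min(r,q/p)$. If also $r\le1$, the last fraction in \eqref{theta} is at least $1$, which gives (i). For $n\le0$, the inequality $\rho\le q/p$ means $q/\kappa_2\ge p/\kappa_1$ and makes that fraction at most $1$; hence $\rho\ge\min(\theta,q/p)$. In both cases of (ii) we thus have $\rho\ge r_*^2>r_*\beta/\alpha$, which is the assertion.

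In (iii) let $m<0$. For $n\le0$ the functions $P,Q$ decrease. By Proposition \ref{ends} and \eqref{dE} with $\gamma=1$, the function $PQ(n-E)$ is positive and increasing. It is at most $AQ$, so $A$ is bounded away from $0$. So is $B$: it is nondecreasing if $\beta\le0$, while if $\beta>0$ we have $\theta\ge r_*^2$ throughout by (i) and (ii). Hence the solution reaches $n=0$, where $E<0$.
\end{proof}

\subsection{The two types of states}

\begin{definition}
A state has \emph{type $+$} (resp.\ \emph{type $-$}) for $h$ if the slow solution issued from it reaches a state where $D_1<0$ (resp.\ $D_2<0$).
\end{definition}

Such a point has $n>0$. Each type is stable under small changes of the state and of $p,q,\nu$. It is also inherited by $h_\nu$, for large $\pm\nu$, from the limit $\mathbf 1_{\{\pm n>0\}}$.

\begin{lemma}\label{tri}
Let $h$ be equal to $h_\nu$, or constant on $(0,\infty)$. A slow solution starting at $n_0\ge0$ reaches, possibly as a limit, a first point $\bar n\ge n_0$ where $\min(D_1,D_2)\le0$, and there $P,Q>0$. The initial state has type $+$ if $r>(a_2/a_1)^2$ at $\bar n$, and type $-$ if $r<(a_2/a_1)^2$ at $\bar n$. In the remaining case $D_1=D_2=0$ at $\bar n$.
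\end{lemma}

\begin{proof}
While $D_1,D_2>0$, the functions $P,Q$ and $c^2=pqP^{q-1}Q^{p-1}$ decrease, and $c>n$. So $\bar n$ is finite and $P,Q$ have positive limits. Set $X=a_2\kappa_1/(na_1)$ and $Y=a_1\kappa_2/(na_2)$. At $\bar n$ we have $XY\ge1\ge\min(X,Y)$ and $X/Y=(a_2/a_1)^2/r$. If $X<Y$, then $D_1\le0<D_2$ and the point is a state. If moreover $D_1=0$, then $\kappa_1'=-pa_1$, and $D_1$ becomes negative by \eqref{trans}. The case $Y<X$ is symmetric.
\end{proof}

\begin{proposition}\label{faces}
There is $K>0$ such that for all $(m,r)\in\cS$:

(i) for every $h_\nu$, the near state has type $-$ if $r=r_*^2$, and type $+$ if $r=1$;

(ii) if $m\ge0$, both states have type $+$ for $h_K$;

(iii) if $m\le0$, both states have type $-$ for $h_{-K}$.
\end{proposition}

\begin{proof}
(i) Here $r_*<a_2/a_1<1$. By \eqref{dr}, before $\bar n$ the ratio decreases when $r\le r_*^2$. It increases when $r\ge1$, since then $D_2>D_1$. Lemma \ref{tri} applies.

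(ii) By compactness it suffices to treat $h=\mathbf 1_{\{n>0\}}$. The near state has $r\ge r_*$. From the far state $A,B$ stay constant until $n=0$, where $r=\theta>r_*^2$ by Lemma \ref{mono}(i). For $n>0$ we have $a_2/a_1=r_*$, and by \eqref{dr} a ratio larger than $r_*^2$ increases.

(iii) It suffices to treat $h=\mathbf 1_{\{n<0\}}$. By Lemma \ref{mono}(iii), the far solution reaches $n=0$ with $\theta\le r_*$. The same lemma with $h=0$ shows that $\theta\le r_*$ at the near state. In both cases we have a state with $n\ge0$, $r\le1$ (so $D_1>0$) and $\theta\le r_*$, after which $\theta$ is constant. If it were not of type $-$, we would have $\kappa_1=n$ and $r\ge1$ at $\bar n$. Since $r(1+q/r)^{1+1/q}$ increases for $r\ge1$, this gives the contradiction
\[
\theta=\frac{r(1+q/r)^{1+1/q}}{(1+p)^{1+1/p}}\ge r_*\frac{(1+q)^{1/q}}{(1+p)^{1/p}}>r_* .\qedhere
\]
\end{proof}

\subsection{The exceptional set}

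The value $\nu=0$, for which $h=1/2$, corresponds to no finite dimension $k$ and must be avoided.

\begin{definition}
$\cZ$ is the set of pairs $p>q>1$ for which, at some point of $\cS$, neither the near state nor the far state has a type for $h=1/2$.
\end{definition}

\begin{proposition}\label{Z}
$\cZ$ is relatively closed, has measure zero, and is contained in $\{2pq>p+q+4\}=\{\alpha+\beta<0\}$.
\end{proposition}

\begin{proof}
Closedness follows from Proposition \ref{compact}. Let $h=1/2$.

\emph{Step 1: the sonic orbit.} The slow and fast systems are invariant under the scaling $(n,P,Q)\mapsto(\lambda n,\lambda^aP,\lambda^bQ)$. For $n>0$ and the time $\int dn/(n(XY-1))$, the functions $X,Y$ of Lemma \ref{tri} follow the vector field
\[
\big(X[a_1(X-1)-pa_2(Y-1)-XY+1],\ \ Y[a_2(Y-1)-qa_1(X-1)-XY+1]\big).
\]
Its Jacobian matrix at $(1,1)$ has negative off-diagonal entries and determinant $(a_1-1)(a_2-1)-(pa_2+1)(qa_1+1)<0$. So exactly one orbit in $\{X,Y>1\}$ tends to $(1,1)$. It defines a slow solution $\Gamma$, unique up to scaling, which contains every state without a type and with $n\ge0$.

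Going backward on $\Gamma$, the $D_i$ stay positive, since they can only cross $0$ downward. The equations for $A,B$ are sublinear, so $\Gamma$ extends to $n=0$. Let $r_0$ be its ratio there. Along $\Gamma$ the quotient $n/c$ increases from $0$ to $1$ with positive derivative, and $r_*^2<r<1$ by the proof of Proposition \ref{faces}(i). By the analytic stable manifold theorem, $r$ is an analytic function of $(n/c,p,q)$ on $\Gamma$.

Consider a layer with $m\ne0$ whose near state is on $\Gamma$, and whose far solution reaches $n=0$, with ratio $r_0+T$. If $T\ne0$, the far state has a type. If $\theta$ increases strictly along the far solution on $[-|m|,0]$ and along $\Gamma$ on $[0,|m|]$, then $T>0$. By Lemma \ref{mono}(i),(ii),
\begin{equation}\label{T}
T>0\quad\text{if }\alpha>0 .
\end{equation}
Also $T>0$ if $|m|$ is small, locally uniformly in $(p,q)$. Indeed $r$ is then close to $r_*$ by Proposition \ref{compact}, and at $n=0$, $r=r_*$ the bracket in \eqref{dth} is $(p+1)(\alpha-\beta)/\kappa_1>0$.

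\emph{Step 2: the case $\alpha+\beta\ge0$.} Take $\gamma=\frac{p-q}{p+q+2}$. The assumption means $a_1-a_2\ge\gamma$, so the right-hand side of \eqref{dE} is at least $2n(\ln r)'/(p+q+2)$. Note that $(p+1)(q+1)\gamma\ge p-q$. Hence, where $E\ge\gamma n\ge0$, the right-hand side of \eqref{dr} is at least
\[
(q+1)(a_1-a_2)\kappa_1+n(p-q)(a_1-\tfrac12)>0 .
\]
So the inequality $E\ge\gamma n$ is preserved for $n\ge0$. At the end of $\Gamma$ we have $\kappa_2<n<\kappa_1$, hence $E<\gamma n$. Thus $E<\gamma n$ on all of $\Gamma$, and $r_0<r_*$. By Proposition \ref{ends}, a layer with near state on $\Gamma$ has $m<0$. Lemma \ref{mono}(iii) and \eqref{T} then give $(p,q)\notin\cZ$. It also follows, by analyticity, that $\{r_0=r_*\}$ has measure zero in $\{p>q>1\}$.

\emph{Step 3: the case $\alpha+\beta<0$.} These pairs form a connected open set $\Pi$, on which $\beta<0$ and $\alpha<1/2$. It contains points with $\alpha>0$ (take $p>5$ and $q$ close to $1$). Let $\mathcal M$ be the set of $(p,q,m)$, with $(p,q)\in\Pi$ and $m\ne0$, for which there is a layer with near state on $\Gamma$. The function $T$ is defined and analytic on $\mathcal M$. For $m<0$ this is Lemma \ref{mono}(iii). For $m>0$, along the far solution $B$ increases and $A\ge mP_0-mP_1/4>0$ by Proposition \ref{ends}.

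We claim that $\mathcal M$ is locally an analytic graph $m=m(p,q)$. The splitting of the two separatrices, measured on a transversal, is analytic in all the parameters. Indeed \eqref{frozen} is analytic off the axes, and these are crossed transversally. Across $Q=0$ we take $Q$ as variable; the equation for $P$ is then continuous in $Q$ and holomorphic in $(P,m,A,B,p,q)$. The axis $P=0$ is similar.

Next recall Melnikov's formula \cite{Ch}: for a $C^1$ family $V$ of planar fields, the derivative of the splitting at a connection of hyperbolic saddles is a nonzero multiple of $\int e^{-\int\operatorname{div}V}\,V\wedge\partial_mV\,ds$. Let the near state move along $\Gamma$, without renormalizing $c$. Then $dA/dm=-P_*$ and $dB/dm=-Q_*$, where $(P_*,Q_*)=\pm\frac12(\alpha P_0,\beta Q_0)$. The integral is
\[
\int_\R e^{-2ms}\big[\dot P(Q-Q_*)-\dot Q(P-P_*)\big]ds,
\]
which is positive by \eqref{star}. This proves the claim.

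Suppose that $T$ vanishes on a component of $\mathcal M$. The projection of this component is open in $\Pi$. It is closed by Proposition \ref{compact}, because by Step 1 $m$ cannot tend to $0$ on it. So the projection is $\Pi$, which contradicts \eqref{T}. Hence $\{T=0\}$ has a projection of measure zero, and $\cZ$ lies in the union of this projection and $\{r_0=r_*\}$.
\end{proof}

\section{Existence of profiles}\label{degree}

\subsection{The exit map}

Consider a solution of \eqref{out} starting in
\[
\cD=\{P>0,\ Q>0,\ \min(\phi,\psi)<0\}.
\]
If it never leaves $\cD$ we call it \emph{trapped} and set $\Phi=0$. Otherwise we set, at the first exit point,
\[
\Phi=(\Phi_1,\Phi_2)=\frac{\mathbf e}{(1+n^2)|\mathbf e|},\qquad \mathbf e=\big(\min(P,Q)+\min(\phi,\psi),\ P-Q\big).
\]

\begin{lemma}\label{exit}
$\Phi$ is well defined and continuous in the initial data, $\eps$ and $\nu$. If $\nu\neq0$, a trapped solution satisfies the condition required of a profile at the corresponding end $y=0$ or $y=\infty$. For fixed $k$ the bounds are uniform on compact sets of trapped data.
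\end{lemma}

For a point of $\cD$ close to a state, let $g$ be its signed distance to the local stable manifold of that state (for $\eps=0$). We count it positive on the side from which orbits leave with $\phi,\psi>0$.

\begin{lemma}\label{limit}
Consider a sequence of solutions of \eqref{out} with $\eps_j\to0$ and $h=h_{\nu_j}$, $\nu_j\to\nu$, whose initial data converge to such a point.

(i) If $g\ne0$, then $\Phi_1$ has the sign of $g$ for large $j$.

(ii) If $g=0$, $\Phi_1=0$ for all $j$, and the state has type $\pm$ for $h_\nu$, then $\pm\Phi_2>0$ for large $j$.
\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{Computation of the degree}

Fix $(p,q)\notin\cZ$. By compactness there is $\nu_0\in(0,K)$ such that, at each point of $\cS$, one of the two states has a type for all $h_\nu$ with $|\nu|\le\nu_0$.

Let $\widehat\cS$ be the compact set of $(m,r,\ell)$ with $(m,r)\in\cS$ and $\ell=P(s_1)$. To $(m,r,\ell)$ near $\widehat\cS$ we associate the Cauchy data
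\begin{equation}\label{data}
(P,Q,A,B)=\big(\ell,\,-(A+m\ell)^{1/p},\,A,\,B\big),\qquad A=A(m,r),\ B=B(m,r).
\end{equation}
Choose $s_0$ large, and then a small bounded neighborhood $U$ of $\widehat\cS$. For data in $\overline U$, the solution of \eqref{frozen} at the times $\pm s_0$ is close to $S_\pm$ and, in outward form, lies in $\cD$. Let $g_\pm(m,r,\ell)$ be the two signed distances. By the remark after Lemma \ref{convex}, their common zeros in $\overline U\cap\{r_*^2\le r\le1\}$ are the points of $\widehat\cS$. Set
\[
\Omega=\big(U\cap\{r_*^2<r<1\}\big)\times(-K,K),\qquad \Omega_0=\Omega\cap\{|\nu|>\nu_0\}.
\]
For $\zeta=(m,r,\ell,\nu)\in\overline\Omega$, solve \eqref{sf} with $\eps=\big((k-1)\max(\nu^2,\nu_0^2)\big)^{-1}$ and with the data \eqref{data} at the point $x_0$ where the drift equals $m$. For large $k$, its right and left outward forms are in $\cD$ at $s=s_0$. Let $\Phi^+(\zeta)$ and $\Phi^-(\zeta)$ be their exit maps from that time.

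\begin{theorem}\label{profile}
If $(p,q)\notin\cZ$ and $k$ is large, then $(\Phi^+,\Phi^-)$ has no zero on $\partial\Omega_0$ and has degree $\pm1$ in $\Omega_0$. In particular \eqref{ode} has a profile.
\end{theorem}

\begin{proof}
Let $G_\pm=m\pm\delta\nu$, with $\delta>0$ so small that $\delta K<|m|$ on $\cS\cap\{r=r_*^2\text{ or }r=1\}$. We join by linear homotopies the maps
\[
(\Phi^+_1,\Phi^+_2,\Phi^-_1,\Phi^-_2),\qquad(\Phi^+_1,G_+,\Phi^-_1,G_-),\qquad(g_+,G_+,g_-,G_-).
\]
Suppose that one of the two homotopies has zeros $\zeta_j\in\partial\Omega$ for a sequence $k_j\to\infty$, with $\zeta_j\to\zeta$.

For the first one, $\Phi_1^\pm(\zeta_j)=0$, so $g_\pm(\zeta)=0$ by Lemma \ref{limit}(i). Thus $\zeta$ gives a layer, with $r\in\{r_*^2,1\}$ or $|\nu|=K$. Recall that the right state evolves with $h_\nu$ and the left one with $h_{-\nu}$. Proposition \ref{faces} gives:
\begin{center}
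\begin{tabular}{lll}
$r=1$, or $\nu=K$ and $m\ge0$:& right state of type $+$,& $G_+>0$;\\
$r=r_*^2$, or $\nu=K$ and $m\le0$:& left state of type $-$,& $G_-<0$;\\
$\nu=-K$ and $m\ge0$:& left state of type $+$,& $G_->0$;\\
$\nu=-K$ and $m\le0$:& right state of type $-$,& $G_+<0$.
\end{tabular}
\end{center}
By Lemma \ref{limit}(ii), on one side $\Phi_2^\pm$ and $G_\pm$ have the same strict sign at $\zeta_j$, a contradiction.

For the second homotopy, $G_\pm(\zeta)=0$, so $m=\nu=0$. Since $\zeta\in\partial\Omega$, one of $g_\pm(\zeta)$ is nonzero, and Lemma \ref{limit}(i) gives a contradiction.

The last map has a single zero, with $m=\nu=0$ and $r=r_*$. Near it and for $m=0$, $g_\pm$ has, up to a fixed sign, the sign of $H-H(S_\pm)$, where $H$ is evaluated at \eqref{data}. These two functions are local coordinates in the $(r,\ell)$ plane. Indeed $H(S_-)=-H(S_+)=P_0Q_0E_0$ has a simple zero at $r_*$, and $\partial_\ell H=B-\ell^q\ne0$. So the degree in $\Omega$ is $\pm1$.

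Finally, by Lemma \ref{limit} and the choice of $\nu_0$, the map $(\Phi^+,\Phi^-)$ has no zero with $|\nu|\le\nu_0$ when $k$ is large. In $\Omega_0$ system \eqref{sf} is equivalent to \eqref{ode}, and a zero is a profile by Lemma \ref{exit}.
\end{proof}

\section{Entire solutions in large dimension}\label{entire}

Fix $(p,q)\notin\cZ$ and $k\ge2a+8$ as in Theorem \ref{profile}. Constants may depend on $k$, but not on $d$. For $x=(z,x')\in\R^k\times\R^d$ put $t=|x'|^2/2d$. On functions of $(z,t)$,
\begin{equation}\label{lap}
\Delta=\Delta_z+\partial_t+\frac{2t}d\,\partial_t^2 .
\end{equation}

\subsection{The Green operators}

For $F=F(|z|,t)$ define the $\R^2$-valued function $\cG_dF=(G,R)$ of $(|z|,t)$ by
\[
G\frac z{|z|}+R\frac{x'}{|x'|}=\int_0^\infty\nabla e^{s\Delta}F\,ds .
\]
For the functions $F$ below, this field is the gradient of a solution of $-\Delta u=F$. Similarly $\cG_\infty F=(G,0)$, where $G\,z/|z|=\int_0^\infty\nabla e^{s\Delta_z}F(\cdot,t+s)\,ds$. For $\tau\ge0$ let $\varrho_\tau=(|z|^2+t+\tau)^{1/2}$. The next lemma is proved in the Appendix.

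\begin{lemma}\label{green}
Let $b\le\gamma\le a+1$, $k\le d\le\infty$ and $|F|\le\varrho_\tau^{-\gamma-1}$. Then $|\cG_dF|\le C\varrho_\tau^{-\gamma}$, and
\[
|\cG_dF(|\bar z|,\bar t)-\cG_dF(|z|,t)|\le C\varrho_\tau^{-\gamma-1/5}\big(|\bar z-z|^2+|\bar t-t|\big)^{1/10}
\]
when $|\bar z-z|^2+|\bar t-t|\le\varrho_\tau^2/16$. Moreover $\sup\varrho_\tau^\gamma|\cG_dF-\cG_\infty F|\to0$ as $d\to\infty$, uniformly in $F$ and $\tau$.
\end{lemma}

Let $X_{\tau,\sigma}$ be the space of pairs $w=(w_1,w_2)$ of continuous $\R^2$-valued functions of $(|z|,t)$ on $\{\varrho_\tau>0\}$, with norm
\[
\sup\big(\varrho_\tau^{a+\sigma}|w_1|+\varrho_\tau^{b+\sigma}|w_2|\big).
\]
Let $Y_{\tau,\sigma}$ be the similar space of pairs of measurable scalar functions, with both exponents increased by $1$. For $0\le\sigma\le1$, $\cG_d\to\cG_\infty$ in the norm of operators from $Y_{\tau,\sigma}$ to $X_{\tau,\sigma}$. Put $\cF(w)=(|w_2|^p,|w_1|^q)$. Since $pb=a+1$, $qa=b+1$ and $p,q>1$, it maps $X_{\tau,0}$ into $Y_{\tau,0}$, and $D\cF$ is uniformly continuous from bounded sets of $X_{\tau,0}$ to $\mathcal L(X_{\tau,\sigma},Y_{\tau,\sigma})$. Our aim is a nonzero solution of $w=\cG_d\cF(w)$ in $X_{1,0}$.

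\subsection{Homogeneous solutions}

Let $X^h\subset X_{0,0}$ and $Y^h\subset Y_{0,0}$ be the subspaces of scale-invariant elements. We identify them with functions of $y$, as in Section \ref{prof}. By Lemma \ref{green}, $\cG_d:Y^h\to X^h$ is compact, and it sends bounded, almost everywhere convergent sequences to convergent ones. For $F\in Y^h$, $\cG_\infty F$ is the only pair $(P,Q)$ with $(1+y)^a|P|+(1+y)^b|Q|$ bounded which solves \eqref{ode}, for some $A,B$, with $F$ in place of $(|Q|^p,|P|^q)$. Indeed the difference of two such pairs gives caloric vector fields, with a removable singularity at $z=0$, which tend to $0$ uniformly as $t\to\infty$.

\begin{proposition}\label{hom}
For large $d$ there is $W_d\in X^h$ with $W_d=\cG_d\cF(W_d)$. The sequence $(W_d)$ is relatively compact, and its limit points are nonzero solutions of $W=\cG_\infty\cF(W)$.
\end{proposition}

\begin{proof}
Let $e=(e_+,e_-)\in\R^4\times\R^4$. Let $\Psi(\zeta,e)$ be the map $(\Phi^+,\Phi^-)$ obtained after adding $e_+$ to the data \eqref{data} of the right half and $e_-$ to those of the left half. Fix $\delta>0$ such that $\Psi\ne0$ for $\zeta\in\partial\Omega_0$, $|e|\le\delta$. Let $\mathcal K$ be the compact set of zeros of $\Psi$ in $\overline{\Omega_0}\times\{|e|\le\delta\}$. A point of $\mathcal K$ gives a function $w_0$ of $y$, made of two trapped halves. By Lemma \ref{exit} its weighted norm is bounded.

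Let $\chi$ be the indicator function of $\{y<1/L\}\cup\{y>L\}$. The norm of $F\mapsto\cG_\infty(\chi F)$ tends to $0$ as $L\to\infty$. So for a fixed large $L$, and $f\in Y^h$ with $\|f\|\le\delta'$ small, the contraction principle solves
\[
v=\cG_\infty\big[\chi\big(\cF(w_0+v)-\cF(w_0)+f\big)\big],\qquad\|v\|\le C\|f\| .
\]
On the two end intervals, $w_0+v$ solves \eqref{ode} with $f$ added to the nonlinear terms. Continue these two solutions up to the point where the data \eqref{data} are given, and call the result $w$. Their data there differ from those of the two halves of $w_0$ by some $\hat e$ with $|\hat e|\le C\|f\|$. Put $F=\cF(w)+f$ and
\[
\mathcal T(\zeta,e,f)=\big(-\hat e,\ \cF(\cG_dF)-\cF(\cG_\infty F)\big).
\]
This map is continuous and compact on $\mathcal K\times\{\|f\|\le\delta'\}$. For $\delta'$ small and then $d$ large, its two components have norms at most $\delta/2$ and $\delta'/2$. By Dugundji's theorem \cite{De} it extends continuously to all $(\zeta,e,f)$, with values in the closed convex hull of its range.

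For $\vartheta\in[0,1]$, the map $\big(\Psi(\zeta,e),\,(e,f)-\vartheta\mathcal T\big)$ has no zero on the boundary of $\Omega_0\times\{|e|<\delta\}\times\{\|f\|<\delta'\}$. Its Leray-Schauder degree is $\pm1$ by Theorem \ref{profile}, so it has a zero for $\vartheta=1$. There $(\zeta,e)\in\mathcal K$ and $e+\hat e=0$, so the two halves of $w$ match and $w=\cG_\infty F$. The equation for $f$ now reads $F=\cF(\cG_dF)$, and we take $W_d=\cG_dF$. The functions $F$ are bounded in $Y^h$, $\|W_d-w\|\to0$, and $\|w\|$ is bounded below because of \eqref{data}.
\end{proof}

\subsection{Removing the singularity}

Let $W$ be a limit point of $(W_d)$. A tilde denotes the shift $\widetilde W(|z|,t)=W(|z|,t+1)$. This shift removes the singularity at the origin. It is a symmetry for $d=\infty$ only, so for finite $d$ it creates an error, which we now correct.

\begin{lemma}\label{inverse}
For some $\sigma\in(0,1/5)$, the operator $I-\cG_\infty D\cF(\widetilde W)$ has a bounded right inverse $\mathcal R$ on $X_{1,\sigma}$.
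\end{lemma}

\begin{proof}
We undo the shift, work in $\{t\ge1\}$, and write $V=D\cF(W)$. It suffices to solve $w=\cG_\infty(Vw+f)$ by a bounded linear map from $Y_{1,\sigma}$ to $X_{1,\sigma}$: for $f=Ve$, the function $e+w$ is then a preimage of $e$.

For pairs of radial vector fields, the system $\partial_tw+\Delta_zw+\nabla_z(Vw+f)=0$ is well posed, in the mild sense and for decreasing $t$, in the space of bounded continuous functions. Put $w^{(j)}(z)=(2^{ja}w_1,2^{jb}w_2)(2^jz,4^j)$. By the homogeneity of $V$, the system amounts to
\[
w^{(j)}=Mw^{(j+1)}+f^{(j)},\qquad \|f^{(j)}\|_\infty\le C2^{-\sigma j}\|f\|,\qquad j\ge0,
\]
with a fixed operator $M$. The heat semigroup contributes to $M$ a term of norm at most $2^{-b}$. The Duhamel term is compact, since it is H\"older continuous and $V\to0$ as $|z|\to\infty$. So the spectrum of $M$ outside the unit disc is finite, and we choose $\sigma$ such that $\widehat M=2^{-\sigma}M$ has no spectrum on the unit circle. With its stable and unstable projections $\pi_s,\pi_u$, and $\hat f_j=2^{\sigma j}f^{(j)}$, we take
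\[
2^{\sigma j}w^{(j)}=\sum_{i\ge0}\widehat M^i\pi_s\hat f_{j+i}-\sum_{i=1}^j\widehat M^{-i}\pi_u\hat f_{j-i}.
\]
Then $t^{(a+\sigma)/2}|w_1|+t^{(b+\sigma)/2}|w_2|\le C\|f\|$, and Duhamel's formula gives $w=\cG_\infty(Vw+f)$.

It remains to replace $\sqrt t$ by $\varrho_0$. Let $\gamma$ be $a+\sigma$ or $b+\sigma$, and let $|F|\le\varrho_0^{-\gamma-1}(\varrho_0/\sqrt t)^l$, with $0\le l\le\gamma+1$ and $l\ne1$. As in the proof of Lemma \ref{green},
\[
|\cG_\infty F|\le C\int_0^\infty s^{-1/2}(t+s)^{-l/2}(\varrho_0^2+s)^{-(\gamma+1-l)/2}ds\le C\varrho_0^{-\gamma}(\varrho_0/\sqrt t)^{(l-1)_+}.
\]
Multiplication by $V$ preserves the loss $(\varrho_0/\sqrt t)^l$. So finitely many iterations of the integral equation remove it (if $l=1$ occurs, we increase it slightly).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The properties of $\cZ$ are in Proposition \ref{Z}. It suffices to find solutions in $\R^{k+d}$, for large $d$, along any subsequence such that $W_d\to W$. Set
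\[
\mathcal E_d=\widetilde W_d-\cG_d\cF(\widetilde W_d)=(\widetilde W_d-W_d)-\cG_d\big[\cF(\widetilde W_d)-\cF(W_d)\big].
\]
Since $\widetilde W=\cG_\infty\cF(\widetilde W)$, the first expression tends to $0$ in $X_{1,0}$. By Lemma \ref{green}, $\widetilde W_d-W_d$ is bounded in $X_{0,1/5}$, and so is the second expression. Hence $\mathcal E_d\to0$ in $X_{1,\sigma}$.

The function $w=\widetilde W_d+\mathcal Rv$ solves $w=\cG_d\cF(w)$ provided that
\[
v=-\mathcal E_d+\cG_d\big[\cF(\widetilde W_d+\mathcal Rv)-\cF(\widetilde W_d)\big]-\cG_\infty D\cF(\widetilde W)\mathcal Rv .
\]
On a small fixed ball of $X_{1,\sigma}$ and for large $d$, the right-hand side has Lipschitz constant at most $1/2$. So there is a solution with $\|v\|\le2\|\mathcal E_d\|$, and $w\to\widetilde W\ne0$ in $X_{1,0}$.

By the definition of $\cG_d$, $w$ gives the gradients of a solution $(u_1,u_2)$ of \eqref{one}, which satisfies \eqref{decay}. It is $C^2$ by elliptic regularity. If one component were constant, the other would be constant too, so neither is. If $q(p-1)<2$, then $a>b>1$ and both components have limits at infinity. After subtracting these limits they are positive, by the strong maximum principle.
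\end{proof}

\section{Consequences and open cases}\label{ext}

(1) In the cases covered by Theorem \ref{main}, Lions' interior gradient estimate has no analogue for \eqref{one}. Indeed, if $\nabla u_1(x_0)\neq0$, the solutions $(\lambda^\alpha u_1,\lambda^\beta u_2)(x_0+\lambda x)$ have unbounded gradients at $x=0$ as $\lambda\to\infty$.\medskip

(2) Let $p>q>1$ and $q(p-1)<2$. A profile gives the solution $u_1=\alpha^{-1}(2t)^{-\alpha/2}A(y)$, $u_2=\beta^{-1}(2t)^{-\beta/2}B(y)$ of \eqref{para}, with $A,B$ bounded. So in large dimension the forward parabolic system has solutions with bounded initial data which blow up in $L^\infty$ in finite time, even if both exponents are less than $2$.\medskip

(3) It is natural to expect counterexamples for all $p\ne q$ with $pq>1$. The set $\cZ$ enters only because the zeros found in Section \ref{degree} could lie on $\{\nu=0\}$. The assumption $q>1$ is used for the regularity of the nonlinearity, for the estimates on the layers, and through the inequality $a-b<1$. Our method gives no information in a prescribed dimension such as $N=3$.

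\section{Appendix}

For $P,Q\ge0$, system \eqref{out} gives
\begin{equation}\label{coop}
\dot\phi=n\phi+pQ^{p-1}\psi+\mu a_1P,\qquad \dot\psi=n\psi+qP^{q-1}\phi+\mu a_2Q .
\end{equation}

\begin{proof}[Proof of Lemma \ref{exit}]
In $\cD$, $P$ can increase only when $\psi<0$, hence when $P^q\le|B|+|n|Q$, and similarly for $Q$. Since $p,q>1$, solutions do not blow up in $\cD$ at a finite $n$.

We check that at the first exit point the solution leaves $\overline\cD$ at once.
\begin{itemize}
\item If $P,Q>0$, then $\min(\phi,\psi)=0$, and both become positive by \eqref{coop}.
\item If $P=0>\phi$ or $Q=0>\psi$, this is clear.
\item If $P=\phi=0<Q$, then $\psi>0$, and so $\dot\phi>0$. Indeed $\psi<0$ would give $\ddot P<0$, and $\psi=0$ would give $\ddot P=0<\dddot P$; in both cases $P<0$ just before. The case $Q=\psi=0<P$ is symmetric.
\item If $P=Q=\phi=\psi=0$, the solution is trivial, which is excluded.
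\end{itemize}
This also shows that $\mathbf e\ne0$. So the value of $n$ at the exit is continuous, with values in $(-\infty,\infty]$, and $\Phi$ is continuous.

Next we claim:
\begin{equation}\label{nophi}
\text{a trapped solution cannot have $\phi>0$ from some point on.}
\end{equation}
Otherwise $P$ increases, $Q$ decreases, and $P^q<B\le C(1+s)$ for $n>0$. Also $\frac d{dn}(nP-A)\ge a_1P$, so $\dot P\ge n/C-C$. This is impossible, because $\int n\,ds/(1+s)\to\infty$ as $n\to\infty$, whether $s$ stays bounded or not. The same holds for $\psi$.

If $nP\ge A$ at some $n>0$, this inequality persists and gives $\phi>0$. So trapped solutions satisfy $0<nP<A$ and $0<nQ<B$ for $n>0$. At the end $y=0$, it follows that $A,B$ are bounded and $P,Q=O(y)$.

At the end $y=\infty$ we use the outward form of \eqref{ode}, with $n=y-(k-1)/y$ and $A'=-\alpha P$. The same inequalities give $P=O(y^{-\min(a,l)})$ and $Q=O(y^{-\min(b,l)})$ with $l=1$. The function $Z=nP-A$ has polynomial growth and satisfies $Z'=nZ+nQ^p+(n'+\alpha)P$. Integrating from infinity,
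\[
|Z(y)|\le C\sup_{\bar y\ge y}\big(Q(\bar y)^p+P(\bar y)/\bar y\big)=O(y^{-\min(a+1,l)}).
\]
Now $A'=-\alpha(A+Z)/n$ and $P=(A+Z)/n$ give $P=O(y^{-\min(a,l+1/2)})$. The same applies to $Q$, and finitely many steps conclude.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
We first note that for $\eps=0$ and $A,B>0$, an orbit with $P,Q>0$ and $\phi,\psi<0$ reaches an axis in finite time, with $\phi,\psi<0$. Indeed \eqref{coop} gives $\dot\phi\le n\phi$ and $\dot\psi\le n\psi$, which settles the case $n\ge0$. If $n<0$, the only equilibrium in the closed quadrant is a saddle, and it can only be approached with $\phi\psi<0$. For $\eps>0$ the set $\{\phi,\psi\ge0\}$ is positively invariant in the quadrant. So (i) follows by continuous dependence.

In (ii) we treat the type $+$; the other one is symmetric. Since $\Phi_1=0$, an exit can occur only at a point where $P=\phi=0<\psi$ or $Q=\psi=0<\phi$.

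\emph{Step 1: the solutions follow the slow solution.} Fix a compact arc of it which ends at a state with $D_1<0$. Near this arc the saddle $S(n,A,B)$ is a smooth function. As $g=0$, there are times $s_j$ with $\eps_js_j\to0$ at which $|(P,Q)-S|\to0$. Suppose that later, before the end of the arc, this distance reaches a small value $\delta$ for the first time. Up to then $(A,B)$ is within $C\delta$ of the slow solution, by Gronwall's lemma. The solutions, translated to that time, converge to an orbit with $\eps=0$ on the local unstable manifold of a state. On it $\phi\psi>0$ and $\min(\phi,\psi)\le0$, so both are negative. The solutions then exit with $\Phi_1<0$, which is excluded. Hence after the time $s_j$ the convergence to the arc is uniform.

The slow function $P$ increases where $D_1<0$. So there is $\delta_0>0$ such that each solution has a time, taken as $s=0$, at which
\[
\phi>0,\qquad P\ge\delta_0,\qquad \kappa_1\le na_1/a_2-\delta_0 .
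\]
We show that $\phi$ stays positive up to the exit. By \eqref{nophi} the exit then takes place, with $Q=0<P$, and $\Phi_2>0$.

\emph{Step 2: a first zero of $\phi$.} Suppose that $\phi$ first vanishes at $s'>0$; this is necessarily before the exit. On $[0,s']$, $P$ increases, $Q$ decreases, and $\frac d{dn}(Q^p-\phi)\le-a_1P(0)$. Hence
\[
Q(s')^p\le Q(0)^p-P(0)\int_{n(0)}^{n(s')} a_1\,dn .
\]
So $n(s')$ is bounded, and so is $P(s')$ since $P^q<B$. Moreover $\kappa_1(s')\le\kappa_1(0)-p\int a_1\,dn$. By \eqref{trans}, the inequality $\kappa_1\le na_1/a_2-\delta_0$ still holds at $s'$.

\emph{Step 3: such a zero forces an exit with $\psi<0$.} Put $v=-\psi/Q$ and $J=pQ^pv=\kappa_1Pv$. By \eqref{coop},
\[
\dot\phi=n\phi-J+\mu a_1P,\qquad \frac{\dot J}J=\frac{\dot v}v-pv,\qquad \frac{\dot v}v\ge n-\frac{\mu a_2}v\quad\text{if }\phi\le0 .
\]
At $s'$ we have $\dot\phi\le0$, so $J\ge\mu a_1P$. Hence $\mu a_2/v\le n-4\delta_1$ for a fixed $\delta_1>0$, and $v,J\ge\eps/C$. The logarithmic derivatives of $\mu a_1$ and $\mu a_2$ are $O(\eps)$. So, as long as $v\le\delta_1/p$, the inequalities
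\[
\dot v\ge4\delta_1v,\qquad \dot J\ge3\delta_1J,\qquad J\ge\mu a_1P,\qquad\phi\le0
\]
persist. After a time $O(|\ln\eps|)$, either the solution has exited with $\psi<0$, or it is at a point $s''$ where $\phi\le0$, $v\ge\delta_1/p$ and $J\ge\eps/C$.

At $s''$ we have $Q\le C|\psi|$, hence $|\psi|^p\ge J/C$ and $|\psi|\ge\eps^{1/p}/C\gg\eps$. On bounded time intervals after $s''$, while $\psi<0$, \eqref{coop} gives $\phi\le C\eps$ and then $\dot\psi\le n\psi+C\eps<0$. So $\psi\le\psi(s'')$, and an axis is reached within the time $p/\delta_1$, with $\psi<0$. This contradicts $\Phi_1=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{green}]
Write $\varrho=\varrho_\tau$ and $\nabla u=\int_0^\infty\nabla e^{s\Delta}F\,ds$. We have $|\nabla\varrho|\le1$ and $\Delta\varrho^2=2k+1$. So for $0\le l\le2a+4$ the function $\varrho^{-l}$ is superharmonic. It is also at most $|z|^{-l}$, and therefore
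\begin{equation}\label{heat}
e^{s\Delta}\varrho^{-l}\le C(\varrho^2+s)^{-l/2}.
\end{equation}
For unit vectors $e,e'$, the Cauchy-Schwarz inequality gives, with an absolute constant,
\[
s^{1/2}|\partial_ee^{s\Delta}F|+s|\partial_e\partial_{e'}e^{s\Delta}F|\le C(e^{s\Delta}F^2)^{1/2}.
\]
Integrating in $s$, we get $|\nabla u|\le C\varrho^{-\gamma}$. We also get that $\nabla u$ is $\frac12$-H\"older for the Euclidean distance, uniformly on $\{\varrho\ge1/4\}$. By scaling it now suffices to work at a point where $\varrho=1$.

\emph{Regularity of $G$ in $t$.} For $s\le1$ we have $\nabla_zu=e^{s\Delta}\nabla_zu+O(\sqrt s)$ and $e^{s\Delta}\nabla_zu(z,t)=\mathbb E\,\nabla_zu(Z,T)$. Here $\mathbb E|Z-z|^2=2ks$, and $T$ has mean $t+s$ and variance $(4st+2s^2)/d$. Thus
\[
\mathbb E\big(|Z-z|^2+2d(\sqrt T-\sqrt{t+s})^2\big)\le Cs .
\]
Where the quantity in parentheses is at most $1/4$, we use the H\"older bound. The other event has probability $O(s)$, and there we use \eqref{heat} and the Cauchy-Schwarz inequality. We get $|G(|z|,t+s)-G(|z|,t)|\le Cs^{1/4}$. For $d=\infty$ the same arguments apply, with $T=t+s$.

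\emph{The component $R$.} With $r=|x'|\le\sqrt{2d}$ we have $\partial_r(r^{d-1}R)=-r^{d-1}(F+\operatorname{div}_z\nabla_zu)$. Mollify in $z$ at the scale $L=d^{-1/3}$. At a radius $r'\le r$ the points involved have $\varrho\ge r'/2r$. So the mollified function $R_L$ satisfies
\[
|R_L|\le\frac CL\int_0^r(r'/r)^{d-\gamma-2}dr'\le\frac C{L\sqrt d}.
\]
As $|R-R_L|\le C\sqrt L$, we obtain $|R|\le Cd^{-1/6}$. The change of $R$ between the times $t$ and $t+s$ is then at most $C\min(d^{-1/6},(sd)^{1/4})\le Cs^{1/10}$.

\emph{Convergence.} Suppose it fails. After scaling, there are $d_j\to\infty$, $\tau_j\to\tau$, functions $F_j$, and points with $\varrho_{\tau_j}=1$ at which $(\cG_{d_j}-\cG_\infty)F_j$ stays away from $0$. The estimates above give a subsequence of these differences which converges locally uniformly on $\{\varrho_\tau>0\}$. The limit has $R=0$. By \eqref{lap}, its other component gives a vector field annihilated by $\partial_t+\Delta_z$ in $\{t>0\}$ and bounded by $Ct^{-\gamma/2}$. It vanishes by the maximum principle, a contradiction.
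\end{proof}

\end{document}
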